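\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tors}{tors}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde M}
\newcommand{\ifsv}[1]{\mathopen{\pmb{|}}#1\mathclose{\pmb{|}}}

\title[Efficient cycles in high dimensions]{Integral foliated simplicial volume and the size of efficient cycles in high dimensions}
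\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frigerio, L\"oh, Pagliantini and Sauer proved that the integral foliated simplicial volume of a closed hyperbolic manifold of dimension $n\ge4$ exceeds its simplicial volume. We show that a much larger gap occurs for every fundamental cycle that is not extremely diffuse, even with real coefficients: a cycle whose norm is within a subexponential factor of the optimum needs superexponentially many simplices.

As a consequence, in large dimensions the ratio of the two volumes lies between $C^n$ and $e^{n/2}$ for a universal $C>1$, and a gap of $e^{\sqrt n}$ persists for all multiples of the fundamental class up to $n^{n/10}$. The lower bounds, stated in terms of the volume, hold for all quarter-pinched negatively curved manifolds.

We also lower the constant in the bound on torsion homology growth from $2^{n+1}\log(n+1)$ to $\log(n+1)$.
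\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an oriented closed connected $n$-manifold. Minimising the $\ell^1$-norm over real fundamental cycles gives the \emph{simplicial volume} $\|M\|$~\cite{Gromov}. Integral cycles give $\|M\|_\Z$, and passing to finite coverings and dividing by the degree gives the \emph{stable integral simplicial volume} $\|M\|_\Z^\infty$. If $\alpha$ is a probability measure preserving action of $\pi_1(M)$ on $X$, cycles with coefficients in $L^\infty(X,\Z)$ give a number $\ifsv M^\alpha$. The infimum $\ifsv M$ over all $\alpha$ is the \emph{integral foliated simplicial volume}. One has~\cite{LP}
\[ \|M\|\le\ifsv M\le\|M\|_\Z^\infty. \]

For hyperbolic $M$, Gromov and Thurston showed that $\|M\|=\vol(M)/v_n$, where $v_n$ is the volume of a regular ideal $n$-simplex. In dimensions $n\ge4$, Francaviglia, Frigerio and Martelli separated $\|M\|$ from $\|M\|_\Z^\infty$ and from stable complexity~\cite{FFM}. Frigerio, L\"oh, Pagliantini and Sauer then proved that $\|M\|\le C_n\ifsv M$ with $C_n<1$~\cite[Theorem~1.8]{FLPS}. Both arguments look at dihedral angles, and the constant found in~\cite{FLPS} is at least $11/12$.

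Since real cycles can be approximated by rational ones, the gap closes when $[M]$ is replaced by large multiples. This leaves two problems.

\begin{quest}\label{q:ratio}
How does $\ifsv M/\|M\|$ grow with the dimension?
\end{quest}

\begin{quest}\label{q:size}
How many simplices does an almost optimal real fundamental cycle need? How large must a multiple of $[M]$ be before the gap closes?
\end{quest}

\subsection{The size of efficient cycles}
We allow coefficients in any normed abelian group $\Lambda$. A parametrized cycle $c$ has a norm $|c|_1$ and a size $|c|_0$, its expected number of simplices (Section~\ref{sec:cycles}). Ordinary singular cycles are the case of a one-point parameter space. Our main result is the following.

\begin{thm}[cycles of small size are inefficient]\label{thm:main}
There is a universal constant $R_0$ with the following property. Let $M$ be an oriented closed connected Riemannian $n$-manifold with $-4\le\sec\le-1$, let $R_0\le R\le n^{1/9}$, and let $c$ be a parametrized cycle representing $a\cdot[M]$, where $a\in\Lambda$. Then
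\[ |c|_0\le R^n\cdot\frac{\vol(M)}{v_n}
\quad\Longrightarrow\quad
|c|_1\ge e^{n/R^4}\cdot|a|\cdot\frac{\vol(M)}{v_n}. \]
\end{thm}

The proof uses the barycentre method of Besson, Courtois and Gallot~\cite{BCG}, applied to simplices as by Lafont and Schmidt~\cite{LS}. In place of dihedral angles it uses an entropy argument, based on the pinning technique of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}.

\subsection{Closed hyperbolic manifolds}
Theorem~\ref{thm:main} gives lower bounds for both questions.

\begin{cor}\label{cor:hyp}
There are universal constants $C>1$ and $n_0$ such that the following holds for every oriented closed connected hyperbolic $n$-manifold $M$ with $n\ge n_0$.
\begin{enumerate}
\item Every real fundamental cycle of norm at most $e^{\sqrt n}\|M\|$ has more than $n^{n/9}\|M\|$ simplices.
\item If $1\le d\le n^{n/10}$, every integral parametrized cycle representing $d\cdot[M]$ has norm at least $e^{\sqrt n}d\,\|M\|$.
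\item Every parametrized cycle representing a non-zero multiple of $[M]$, with any coefficients, has size at least $C^n\|M\|$.
\item $C^n\|M\|\le\ifsv M\le\|M\|_\Z^\infty\le e^{n/2}\|M\|$.
\end{enumerate}
\end{cor}

Part~(3) covers the weightless and $\mathbb F_p$-simplicial volumes of L\"oh~\cite{Loeh}. By~\cite[Theorem~1.8]{FLPS}, the first inequality in~(4) holds for all $n\ge4$ after decreasing $C$. With $\vol(M)/v_n$ in place of $\|M\|$, the whole corollary also holds for complex and quaternionic hyperbolic manifolds of maximal curvature $-1$. We make no claim about the real simplicial volume of these manifolds.

Part~(4) gives the order of $\log(\ifsv M/\|M\|)$, but we do not determine the exponential rate, and our $C$ is extremely close to $1$. The upper bound is a discrete form of the count of simplices in the ideal Poisson--Delaunay tessellation, due to D'Achille, Curien, Enriquez, Lyons and \"Unel~\cite{IPVT}; see also~\cite{DT}. We expect it to be sharp.

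\begin{quest}
Is $\ifsv M=e^{n/2+o(n)}\|M\|$ for closed hyperbolic $n$-manifolds?
\end{quest}

\subsection{Bounds on homology}
Integral foliated simplicial volume bounds torsion homology growth with the constant $2^{n+1}\log(n+1)$~\cite[Theorem~1.6]{FLPS}. This rests on an estimate of Sauer~\cite{Sauer}; see~\cite{LLMSU} for a dynamical version. The exponential factor can be removed.

\begin{thm}[torsion bound]\label{thm:tors}
Let $M$ be an oriented closed connected $n$-manifold with fundamental group $\Gamma$. Let $(\Gamma_i)_i$ be a descending chain of finite index subgroups, with coverings $M_i\to M$, and let $\alpha$ be the action on the coset tree. For $0\le k<n$,
\[ \limsup_{i\to\infty}\frac{\log|\tors H_k(M_i;\Z)|}{[\Gamma:\Gamma_i]}\le\log(k+2)\cdot\ifsv M^\alpha. \]
\end{thm}

\subsection*{Organization of this article}
Section~\ref{sec:cycles} sets up parametrized cycles and barycentric simplices. Section~\ref{sec:frames} contains the entropy argument, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The upper bound and Corollary~\ref{cor:hyp} are in Section~\ref{sec:upper}, and Theorem~\ref{thm:tors} is in Section~\ref{sec:tors}.

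Throughout, $N=n+1$. In proofs, $C$ stands for universal constants. The operator, Hilbert--Schmidt and trace norms of matrices are written $\|\cdot\|_\op$, $\|\cdot\|_2$ and $\|\cdot\|_*$.

\section{Parametrized cycles and barycentric simplices}\label{sec:cycles}

\subsection{Parametrized cycles}
A norm on an abelian group $\Lambda$ is a symmetric subadditive function $|\cdot|\colon\Lambda\to\R_{\ge0}$ vanishing only at $0$. The \emph{trivial norm} equals $1$ on all other elements. Let $\Gamma=\pi_1(M)$ act on a standard probability space $(X,\mu)$, preserving $\mu$. Let $L^\infty(X,\Lambda)$ consist of the measurable functions with finitely many values, up to null sets.

A \emph{parametrized cycle} is a cycle
\[ c=\sum_j a_j\otimes\sigma_j\in L^\infty(X,\Lambda)\otimes_{\Z\Gamma}C_n(\wM;\Z), \]
written so that the $\sigma_j$ lie in distinct orbits. We set
\[ |c|_1=\sum_j\int_X|a_j|\,d\mu,\qquad |c|_0=\sum_j\mu(a_j\ne0). \]
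Suppose that $c$ represents $a\cdot[M]$. For almost every $\xi\in X$, the chain
\[ c_\xi=\sum_{j}\sum_{\gamma\in\Gamma}a_j(\gamma^{-1}\xi)\,\gamma\sigma_j \]
is a locally finite cycle representing $a\cdot[\wM]$. This is~\cite[Lemma~2.5]{FLPS}, whose proof works for all coefficients. We write $c_\xi(\sigma)$ for the coefficient of $\sigma$.

Let $M$ be Riemannian. Choose $\xi$ according to $\mu$ and, independently, a uniform point $o$ in a measurable fundamental domain. If $h(\sigma,o)\ge0$ is measurable in $o$ and $\Gamma$-invariant, unfolding gives
\begin{equation}\label{eq:unfold}
\E\sum_\sigma|c_\xi(\sigma)|\,h(\sigma,o)\le\frac{|c|_1}{\vol(M)}\,\sup_\sigma\int_{\wM}h(\sigma,y)\,dy.
\end{equation}
Applied to the trivial norm, this is an estimate in terms of $|c|_0$.

\subsection{Barycentric simplices}
Assume that $-4\le\sec\le-1$. For $v\in\wM$ put $\beta_v=\log\cosh d(v,\cdot)$ and $u_v(y)=-\nabla\beta_v(y)$. Then $|u_v(y)|<1$, and Hessian comparison gives
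\begin{equation}\label{eq:hess}
I-u_v\otimes u_v\preceq\nabla^2\beta_v\preceq2I.
\end{equation}
For a finitely supported probability measure $t=(t_v)$ on $\wM$, let $f(t)$ be the unique minimum point of $\sum t_v\beta_v$. The map $f$ is equivariant. For finite $\sigma\subset\wM$, it is smooth on the simplex $\Delta_\sigma\subset\R^\sigma$ of measures supported in $\sigma$. At the point $y=f(t)$ we have $\sum t_vu_v(y)=0$, and we put
\[ H(t)=\sum t_v\,u_v(y)\otimes u_v(y),\qquad \lambda(t)=\|H(t)\|_\op,\qquad K(t)=\sum t_v\nabla^2\beta_v(y). \]
Thus $\tr H<1$ and $K\succeq I-H$. Implicit differentiation gives
\begin{equation}\label{eq:df}
df(\dot t)=K^{-1}\sum\dot t_v\,u_v(y).
\end{equation}

If $|\sigma|=N$, then $\Delta_\sigma$ has Euclidean volume $w_n=\sqrt N/n!$. We have $w_n\le v_n$: in the Klein model a regular ideal simplex has Euclidean edge length greater than $\sqrt2$, and the hyperbolic volume density is at least $1$.

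\begin{lemma}[the degenerate part]\label{lem:degenerate}
For large $n$ and $|\sigma|=N$,
\[ \int_{\{t\in\Delta_\sigma\,\mid\,\lambda(t)>0.9\}}\Jac f\le2^{-n}w_n. \]
\end{lemma}
\begin{proof}
Let $Y$ be the $N\times N$ matrix with columns $(1,u_v(y))$. Then $Y\operatorname{diag}(t)Y^T=\operatorname{diag}(1,H)$, so~\eqref{eq:df} yields
\[ \Jac f=\frac{|\det Y|}{\sqrt N\det K}\le\frac{\sqrt{\det H}}{\det(I-H)}\prod_vt_v^{-1/2}. \]
The eigenvalues of $H$ other than $\lambda$ add up to at most $1-\lambda$. Hence
\[ \det H\le\Bigl(\frac{1-\lambda}{n-1}\Bigr)^{n-1},\qquad\det(I-H)\ge\lambda(1-\lambda). \]
For $\lambda>0.9$ the quotient above is therefore at most $n^C(10n)^{-n/2}$. Dirichlet's integral gives $\int_{\Delta_\sigma}\prod t_v^{-1/2}\le n^C(2\pi e/n)^{n/2}$. By Stirling's formula, the integral in the lemma is at most $n^C(\pi/5e)^{n/2}w_n$, and $\pi/5e<1/4$.
\end{proof}

The next lemma is an instance of Maurey's empirical method~\cite{Pisier}.

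\begin{lemma}[nets]\label{lem:net}
Let $k\ge10^7$ be an integer, and let $t\in\Delta_\sigma$ satisfy $\lambda(t)\le0.9$. There is $\hat t\in\Delta_\sigma\cap\frac1k\Z^\sigma$ with $d(f(t),f(\hat t))\le30/\sqrt k$.
\end{lemma}
\begin{proof}
Let $y=f(t)$ and let $\hat t$ be the empirical measure of $k$ independent samples from $t$. The expectation of
\[ \Bigl|\sum\hat t_vu_v(y)\Bigr|^2+\Bigl\|\sum\hat t_v\,u_v(y)\otimes u_v(y)-H(t)\Bigr\|_2^2 \]
is at most $2/k$. Fix $\hat t$ for which this bound holds. The convex function $\sum\hat t_v\beta_v$ has gradient of length at most $\sqrt{2/k}$ at $y$. By~\eqref{eq:hess}, its Hessian is at least $I/20$ on $B(y,1/100)$. So its minimum point lies within $20\sqrt{2/k}$ of $y$.
\end{proof}

\section{Almost orthonormal frames of small entropy}\label{sec:frames}

Let $V$ be a finite set and let $(u_v)_{v\in V}$ be vectors in the unit ball of $\R^N$. For $S,F\subset V$ put $u(S)=\sum_{v\in S}u_v$, and let $\Pi_F$ be the orthogonal projection onto $\{u_v\mid v\in F\}^\perp$. An \emph{$s$-sample} of $S$ keeps each element independently with probability $1-e^{-s}$.

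For small $s$, the rescaled sample sum predicts $u(S)$ with mean square error of order $N/s$. We show that one can do much better if $S$ is a part of an almost orthonormal basis and has small entropy. For use in Section~\ref{sec:proof} we fix
\[ q(x)=\frac{x^2}{1+x^2},\qquad\bar q=\int_0^\infty q(x)e^{-x}\,dx=0.378\ldots \]

\begin{defn}
A set $\sigma\subset V$ of $N$ elements is an \emph{$\eta$-frame} if there is an orthonormal basis $(e_v)_{v\in\sigma}$ with $\sum_{v\in\sigma}|u_v-e_v|^2\le\eta N$. A random pair $(\sigma,S)$ with $S\subset\sigma$ is \emph{$\kappa$-admissible} if, for all $S_0\subset\sigma$,
\[ \PP(S=S_0\mid\sigma)\le e^{\kappa N}\,\bar q^{\,|S_0|}(1-\bar q)^{N-|S_0|}. \]
\end{defn}

\begin{prop}[prediction from a sample]\label{prop:predict}
There is a universal $\kappa\in(0,10^{-3})$ such that the following holds for all sufficiently large $R$, uniformly in $N$. Let $(\sigma,S)$ be $\kappa$-admissible. Assume that $\sigma$ is always an $\eta$-frame, with $\eta=R^{-3}$, and that the Shannon entropy satisfies $\Ent(S)\le4N\log R$. Then there is $s\in[R^{-1/20},R^{-1/40}]$ such that an $s$-sample $F$ of $S$ satisfies
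\[ \E\bigl|\Pi_F\bigl(u(S)-\E[u(S)\mid F]\bigr)\bigr|^2\le10^{-8}N/s. \]
\end{prop}

The rest of this section proves the proposition. Given $F$, we write
\[ p_v=\PP(v\in S\mid F),\qquad p_{vw}=\PP(v,w\in S\mid F),\qquad\rho_{vw}=\langle\Pi_Fu_v,\Pi_Fu_w\rangle. \]
The quantity to be estimated is
\begin{equation}\label{eq:var}
\E\sum_{v,w}\rho_{vw}(p_{vw}-p_vp_w).
\end{equation}

\subsection{Choice of the sampling rate}

\begin{lemma}\label{lem:project}
If $\sigma$ is an $\eta$-frame and $F\subset\sigma$, then
\[ \sum_{v\in\sigma\setminus F}|\Pi_Fu_v-e_v|^2\le2\eta N,\qquad
\sum_{v\in\sigma\setminus F}\bigl(1-|\Pi_Fu_v|^2\bigr)\le3\sqrt\eta\,N. \]
\end{lemma}
\begin{proof}
The projection $Q=I-\Pi_F$ has rank at most $|F|$. For $v\in F$ we have $|Qe_v|^2\ge1-|u_v-e_v|^2$. Hence $\sum_{v\in\sigma\setminus F}|Qe_v|^2\le\eta N$. The first bound follows from the orthogonal decomposition $\Pi_Fu_v-e_v=\Pi_F(u_v-e_v)-Qe_v$. The second follows by Cauchy--Schwarz.
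\end{proof}

\begin{lemma}[pinning]\label{lem:pin}
There is $s\in[R^{-1/20},R^{-1/40}]$ such that, with $J=320/s^2$,
\[ \E\sum_{v,w}\bigl(\sqrt{p_{vw}}-\sqrt{p_vp_w}\bigr)^2\le JN,\qquad
\E\sum_{v\ne w}p_{vw}\,\rho_{vw}^2\le N/R. \]
\end{lemma}
\begin{proof}
Give the elements of $S$ independent Poisson clocks of rate one. The set $F_s$ of those that have rung by time $s$ is an $s$-sample. The conditional probability of $S=S_0$, given the whole history, is proportional to $\PP(S=S_0)e^{-s|S_0|}1_{F_s\subset S_0}$, so it depends only on $F_s$.

For an observer of the history, the clock $w$ rings at rate $p_w$, and the law of $S$ is then conditioned on $w\in S$. The conditional probability $m$ of any event about $S$ is a martingale. If it jumps to $m^w$ when $w$ rings, then
\[ \frac d{ds}\E(m\log m)=\E\sum_wp_w\Bigl(m^w\log\frac{m^w}m-m^w+m\Bigr). \]
Summing over the events $S=S_0$ gives the Poisson channel identity~\cite{GSV}
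\[ -\frac d{ds}\Ent(S\mid F_s)=h(s):=-\E\sum_wp_w\log p_w\ge0. \]
Summing over the events $v\in S$ gives
\[ -h'(s)=\mathcal D(s):=\E\sum_{v,w}\Bigl(p_{vw}\log\frac{p_{vw}}{p_vp_w}-p_{vw}+p_vp_w\Bigr). \]
Consequently $\int_0^1s\,\mathcal D(s)\,ds\le\int_0^1h\le4N\log R$. Our interval has length $\ell=\frac1{40}\log R$ for the measure $ds/s$. So $\mathcal D(s)\le320N/s^2$ on a subset of measure at least $\ell/2$. As $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$, the first inequality holds on this subset.

For the second, consider $\Xi_s=\sum_{v\in S\setminus F_s}(1-|\Pi_{F_s}u_v|^2)$, which lies in $[0,3\sqrt\eta N]$. When $w$ rings for the first time, its term leaves the sum, and the term of each other $v$ grows by at least $\rho_{vw}^2$. Also $\rho_{vw}=0$ if $v$ or $w$ has already rung. Hence
\[ \frac d{ds}\E\,\Xi_s\ge\E\sum_{v\ne w}p_{vw}\rho_{vw}^2-\E\,\Xi_s. \]
The integral over $[0,1]$ of the first term on the right is thus at most $6R^{-3/2}N$. So the second inequality fails only on a subset of our interval of $ds/s$-measure at most $6R^{-1/2+1/20}<\ell/2$.
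\end{proof}

\subsection{Light and heavy pairs}
Fix this $s$, and note that $320\le J\le320R^{1/10}$. Call $(v,w)$ \emph{heavy} if $|\rho_{vw}|>R^{-1/2}$, and \emph{light} otherwise. Lemma~\ref{lem:pin}, with the diagonal terms added, gives
\[ \E\sum_{\rm light}p_{vw}\rho_{vw}^2\le\frac{2N}R,\qquad
\E\sum_{\rm heavy}p_{vw}\le2N,\qquad
\E\sum_{\rm heavy}p_{vw}|\rho_{vw}|\le2N. \]
Since $p_vp_w\le2p_{vw}+2(\sqrt{p_{vw}}-\sqrt{p_vp_w})^2$, we also have
\begin{equation}\label{eq:product}
\E\sum_{\rm light}p_vp_w\,\rho_{vw}^2\le\frac{3JN}R,\qquad
\E\sum_{\rm heavy}p_vp_w\le3JN.
\end{equation}
By Cauchy--Schwarz, light pairs contribute at most $3JN/\sqrt R\le N$ to~\eqref{eq:var}.

Let $(\sigma',S')$ be a copy of $(\sigma,S)$ that is conditionally independent given $F$. So far we have shown that~\eqref{eq:var} is at most $3N+\E|\Theta|$, where
\[ \Theta=\sum_{(v,w)\in S\times S'\ \rm heavy}\rho_{vw}. \]
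Cauchy--Schwarz bounds $\E|\Theta|$ by a constant times $\sqrt JN$. We need this constant to be small. The gain comes from the fact that the heavy entries form a sparse matrix that is close to a partial isometry.

\begin{lemma}[heavy pairs]\label{lem:heavy}
Let $L\ge1$ be an integer and let $\kappa\le2^{-L}L^{-2}/50$. If $R$ is large in terms of $L$, then $\E|\Theta|\le2N+50L^{-1/4}\sqrt J\,N$.
\end{lemma}
\begin{proof}
\emph{Passing from $S$ to $\sigma$.} Given $\sigma$, compare $(S,F)$ with the pair obtained by putting each vertex into $S$ independently with probability $\bar q$. The relative entropy is at most $\kappa N$. In the comparison model, the events $v\in S$ are independent given $F$, and they have probability at least $\bar qe^{-s}\ge0.3$. Let
\[ T=\{v\in\sigma\mid\PP(v\in S\mid\sigma,F)\ge1/4\}, \]
and define $T'\subset\sigma'$ in the same way. The chain rule, superadditivity of relative entropy with respect to a product measure, and Pinsker's inequality give $\E|\sigma\setminus T|\le200\kappa N$.

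For every non-negative function of $(F,v,w)$, the expected sum over $T\times T'$ is at most $16$ times the expected sum over $S\times S'$. Thus~\eqref{eq:product} gives
\begin{equation}\label{eq:T}
\E\sum_{T\times T',\ \rm light}\rho_{vw}^2\le\frac{48JN}R,\qquad
\E\sum_{v\in T}d_v\le48JN,
\end{equation}
where $d_v$ is the number of $w\in T'$ with $(v,w)$ heavy.

\emph{Removing large degrees.} Let $D_j=2^jLJ$ for $0\le j<L$. Since $\sum_jD_j1_{d>D_j}\le2d$, one of these numbers, say $D$, satisfies
\[ \E\,|\{v\in T\mid d_v>D\}|\le\frac{96JN}{LD}. \]
Let $P=\{v\in T\mid d_v\le D\}$, and define $P'\subset T'$ symmetrically. By the assumption on $\kappa$,
\begin{equation}\label{eq:P}
\E|\sigma\setminus P|=\E|\sigma'\setminus P'|\le\frac{100JN}{LD}\le\frac{100N}{L^2}.
\end{equation}

For $Z\subset V$ let $\Sigma_Z=\sum_{v\in Z}\Pi_Fu_v\otimes\Pi_Fu_v$. Its non-zero eigenvalues are those of the Gram matrix $(\rho_{vw})_{v,w\in Z}$. By Lemma~\ref{lem:pin}, $\E\|\Sigma_S\|_2^2\le2N$, and $\Sigma_{S'}\preceq I+Y$ for some $Y\succeq0$ with $\E\|Y\|_2^2\le N/R$. Therefore
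\[ \E\sum_{v\in S\setminus P,\ w\in S'}\rho_{vw}^2
=\E\tr(\Sigma_{S\setminus P}\Sigma_{S'})\le\frac{100N}{L^2}+\frac{2N}{\sqrt R}\le\frac{101N}{L^2}. \]
The same holds with the two copies exchanged. By~\eqref{eq:product} and Cauchy--Schwarz, pairs outside $P\times P'$ contribute at most $40\sqrt JN/L$ to $\E|\Theta|$.

\emph{The remaining matrix.} Let $B$ be the $\sigma\times\sigma'$ matrix with entry $\rho_{vw}$ at the heavy pairs of $P\times P'$ and zero elsewhere. It remains to bound $|1_S^TB1_{S'}|\le\sqrt N\,|B1_{S'}|$. Each row and column has at most $D$ non-zero entries, so $\|B\|_\op\le D$.

Let $(e_v)$ and $(e_w')$ be the bases attached to $\sigma$ and $\sigma'$. Let $W$ have entries $\langle e_v,e_w'\rangle$ for $w\notin F$, and zero columns for $w\in F$. Then $W^TW$ is a diagonal projection. Since $\rho_{vw}=\langle u_v,\Pi_Fu_w\rangle$, Lemma~\ref{lem:project} gives $\|(\rho_{vw})-W\|_*\le3\sqrt\eta N$. Write $P,P'$ also for the coordinate projections, and put $B_0=PWP'$. With~\eqref{eq:T} we obtain
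\[ \E\|B-B_0\|_*\le8N\sqrt{J/R}. \]

Let $\Phi$ be the $\sigma'\times\sigma'$ matrix whose $(w,w')$ entry is $1$ if $w,w'\in S'$ and some row of $B$ is non-zero in both columns, and $0$ otherwise. Then
\[ |B1_{S'}|^2=\langle B^TB,\Phi\rangle,\qquad\|\Phi\|_\op\le D^2,\qquad\E\|\Phi\|_2^2\le48DJN. \]
Replacing $B$ by $B_0$ changes the expectation of $\langle B^TB,\Phi\rangle$ by at most $16D^3N\sqrt{J/R}$. This is at most $N$ for large $R$, because $D\le2^LLJ$ and $J^{7/2}\le CR^{0.35}$. Finally, $\Phi=P'\Phi P'$, so
\[ \langle B_0^TB_0,\Phi\rangle=\langle W^TW,\Phi\rangle-\langle W^T(I-P)W,\Phi\rangle
\le N+|\sigma\setminus P|^{1/2}\,\|\Phi\|_2. \]
By~\eqref{eq:P}, the last term has expectation at most $70JN/\sqrt L$. Hence $\E|B1_{S'}|^2\le2N+70JN/\sqrt L$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:predict}]
As $\sqrt J\le18/s$, the quantity~\eqref{eq:var} is at most $5N+900L^{-1/4}N/s$. Choose $L$ with $900L^{-1/4}\le10^{-9}$, and then $\kappa$ as in Lemma~\ref{lem:heavy}. For large $R$ we also have $5\le10^{-9}/s$.
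\end{proof}

\section{The size of efficient cycles}\label{sec:proof}

\subsection{Strategy of proof}
We look at $c_\xi$ in a small ball. A simplex whose vertex directions are far from orthonormal has exponentially small volume. The other simplices form a family of small entropy, so a sample of the vertices predicts the position of a point unusually well. We subtract a small multiple of the prediction error from the barycentre map. This deformation is compatible with faces and moves points very little, but it shrinks the almost orthonormal simplices exponentially. The deformed cycle must still cover the ball.

\subsection{Setup}
Let $M,c,a,R$ be as in Theorem~\ref{thm:main}. We enlarge $R_0$ whenever needed, and we use $n\ge R^9$ to absorb error terms. Put
\[ r=R/\sqrt N,\qquad\eta=R^{-3},\qquad\eps=\eta/8,\qquad\Omega=e^{3R^2}\omega_nr^n, \]
where $\omega_n$ is the volume of the Euclidean unit ball. By volume comparison, a ball of radius $\theta r$ in $\wM$ has volume at most $\theta^n\Omega$ when $\theta\le2$.

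In the sums below, $\sigma$ runs over the simplices of $c_\xi$ with $N$ distinct vertices. We also write $\sigma$ for the set of vertices. For $o\in\wM$ let
\[ E_\sigma=\{t\in\Delta_\sigma\mid f(t)\in B(o,r)\}, \]
and let $\mathcal G$ be the set of those $\sigma$ for which $E_\sigma$ contains a point with $\lambda(t)\le0.9$.

Apply Lemma~\ref{lem:net} with $k=\lceil N/\sqrt R\rceil$. For a fixed $\sigma$, the points $o$ with $\sigma\in\mathcal G$ are covered by $\binom{N+k-1}k$ balls of radius $(1+30R^{-3/4})r$. They therefore have total volume at most $e^{NR^{-1/3}}\Omega$.

Set $m=5\Omega|c|_1/\vol(M)$. By~\eqref{eq:unfold}, Lemma~\ref{lem:degenerate} and Markov's inequality, we can fix $\xi$ and $o$ such that $c_\xi$ represents $a\cdot[\wM]$ and the following four bounds hold:
\begin{align}
\sum_\sigma|c_\xi(\sigma)|\vol(E_\sigma)&\le m\,w_n,\label{eq:Y1}\\
\sum_\sigma|c_\xi(\sigma)|\int_{E_\sigma\cap\{\lambda>0.9\}}\Jac f&\le2^{-n}m\,w_n,\label{eq:Y2}\\
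\sum_{\sigma\in\mathcal G}|c_\xi(\sigma)|&\le e^{NR^{-1/3}}m,\label{eq:Y3}\\
|\mathcal G|\le5e^{NR^{-1/3}}\Omega\,\frac{|c|_0}{\vol(M)}&\le R^{3N}.\label{eq:Y4}
\end{align}
The last step is the only use of the hypothesis on $|c|_0$. It also uses $v_n\ge w_n$ and $\omega_nr^n/w_n\le(CR)^n$.

Identify $\wM$ with $T_o\wM=\R^n\subset\R^N$ by $\exp_o^{-1}$, which is $1$-Lipschitz. From now on $u_v$ means $u_v(o)$, and $U$ is the matrix with columns $(u_v)_{v\in\sigma}$. Let $\mathcal F$ be the set of $\eta$-frames among the vertex sets of $\mathcal G$. By the polar decomposition,
\begin{equation}\label{eq:polar}
\|U\|_*\ge(1-\eta/2)N\quad\Longrightarrow\quad\sigma\text{ is an $\eta$-frame}.
\end{equation}

\subsection{One predictor for all frames}
A \emph{predictor} is a pair $(s,\hat u)$, where $s\in[R^{-1/20},R^{-1/40}]$ and $\hat u$ maps finite subsets of $\wM$ to $\R^n$. Put $b_s=10^{-2}\sqrt{N/s}$. The predictor \emph{succeeds} on $S$ if an $s$-sample $F$ of $S$ satisfies
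\[ |\Pi_F(u(S)-\hat u(F))|\le b_s/10. \]

The $\kappa$-admissible laws on pairs $(\sigma,S)$ with $\sigma\in\mathcal F$ form a compact convex set. By~\eqref{eq:Y4}, they all satisfy $\Ent(S)\le4N\log R$. For each of them, Proposition~\ref{prop:predict} and Markov's inequality give a predictor that succeeds with probability at least $0.99$.

By compactness and the minimax theorem, there is a single \emph{random} predictor, taking finitely many values, that succeeds with probability at least $0.9$ under every such law. We fix it. (If $\mathcal F$ is empty, any predictor will do.)

Call $S$ \emph{exceptional} if the probability of success on $S$ is less than $0.9$. Let $\sigma\in\mathcal F$, and choose $S\subset\sigma$ by including each vertex independently with probability $\bar q$. Then
\begin{equation}\label{eq:exceptional}
\PP(S\text{ is exceptional})<e^{-\kappa N}.
\end{equation}
Otherwise, conditioning on this event would give an admissible law under which the predictor succeeds with probability less than $0.9$.

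\subsection{The deformation}
Let $t$ be a finitely supported probability measure on $\wM$, and put $x_v=Nt_v$. Choose $S$ by including each $v$ independently with probability $q(x_v)$. Independently, draw the predictor $(s,\hat u)$, and let $F$ be an $s$-sample of $S$. Define
\[ z=\Pi_F\Bigl(\sum_vq(x_v)u_v-\hat u(F)\Bigr),\qquad
\tau_s(z)=\frac z{\sqrt{1+|z|^2/b_s^2}},\qquad
g(t)=\frac1N\,\E\,\tau_s(z). \]
The map $g$ is smooth on every $\Delta_\sigma$, and it is compatible with faces because $q(0)=0$. Moreover $|g|\le R^{-1/2}r$. We view its derivative $Dg$ as the matrix with columns $\partial g/\partial t_v$.

Put $H_o(t)=\sum t_vu_v\otimes u_v$. For $\sigma\in\mathcal F$, call $t\in\Delta_\sigma$ \emph{typical} if
\begin{enumerate}
\item[(a)] $\sum_vq'(x_v)\ge N/3$;
\item[(b)] $\|H_o(t)\|_\op<0.8$;
\item[(c)] the random set $S$ is exceptional with probability at most $0.1$.
\end{enumerate}

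\begin{lemma}\label{lem:typical}
For $\sigma\in\mathcal F$, the points that are not typical have volume at most $e^{-\kappa N/2}w_n$.
\end{lemma}
\begin{proof}
Write a uniform point of $\Delta_\sigma$ as $t=y/\sum y_v$, with independent standard exponential variables $y_v$. It is independent of $\sum y_v$. We may thus restrict to the event $|\sum y_v-N|\le1$ at the cost of a factor $C\sqrt N$ in all probabilities. On this event, $|x_v/y_v-1|\le2/N$.

Since $\E q'(y_v)=\bar q>0.37$ and $0\le q'\le1$, Hoeffding's inequality shows that (a) fails with probability at most $C\sqrt Ne^{-N/1000}$.

For (b), we use
\[ \|H_o(t)\|_\op^{1/2}\le(\max_vt_v)^{1/2}+\Bigl(\sum_vt_v|u_v-e_v|^2\Bigr)^{1/2}. \]
So (b) holds if $\max t_v\le1/8$ and the last sum is at most $1/4$. The first condition fails with probability at most $N(7/8)^n$. The exponential moment of $\frac18\sum y_v|u_v-e_v|^2$ is at most $e^{\eta N/4}$, so the second fails with probability at most $C\sqrt Ne^{\eta N/4-N/40}$.

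Replacing $x_v$ by $y_v$ changes $q$ and $1-q$ by factors of at most $1+C/N$. Averaged over $t$, the law of $S$ is therefore at most $C\sqrt N$ times the product law in~\eqref{eq:exceptional}. So (c) fails with probability at most $C\sqrt Ne^{-\kappa N}$.
\end{proof}

\begin{lemma}[derivative of the error]\label{lem:Dg}
Let $|\sigma|=N$ and let $t$ be an interior point of $\Delta_\sigma$. Then $\|Dg\|_2\le2\sqrt N$. If $\sigma\in\mathcal F$ and $t$ is typical, then $\langle U,Dg\rangle\ge N/8$.
\end{lemma}
\begin{proof}
Given the predictor, let $\ell_v$ be the derivative in $x_v$ of the logarithm of the probability of $F$. Then
\[ \frac{\partial g}{\partial t_v}=q'(x_v)\,\E[\tau_s'(z)\Pi_F]\,u_v+\E[\ell_v\,\tau_s(z)]. \]
Given the predictor, the $\ell_v$ are independent and centred. Since $q'^2/q\le4$, their variances are at most $4(e^s-1)\le5s$. Bessel's inequality gives
\[ \sum_v|\E[\ell_v\tau_s(z)]|^2\le\E(5s\,b_s^2)\le N/1600. \]
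As $\|\tau_s'\|_\op\le1$ and $q'\le1$, the first claim follows.

The symmetric matrix $\tau_s'(z)$ commutes with $\Pi_F$, and its least eigenvalue is $\vartheta=(1+|z|^2/b_s^2)^{-3/2}$. Hence
\[ \langle U,Dg\rangle\ge\E\vartheta\cdot\sum_vq'(x_v)-\E\sum_{v\in\sigma}\bigl(1-|\Pi_Fu_v|^2\bigr)-\frac N{40}. \]
For $\sigma\in\mathcal F$, Lemma~\ref{lem:project} bounds the middle term by $\E|F|+3\sqrt\eta N\le N/100$.

Now let $t$ be typical. By (c), the predictor succeeds with probability at least $0.8$. Also $\E|u(S)-\sum q(x_v)u_v|^2\le N/4$, so this difference has length at most $b_s/10$ with probability at least $0.9$. Thus $|z|\le b_s/5$ with probability at least $0.7$, and $\E\vartheta\ge1/2$. By (a), $\langle U,Dg\rangle\ge N/6-N/100-N/40\ge N/8$.
\end{proof}

Let $\chi(t)$ be the function of $\|H_o(t)\|_\op$ that equals $1$ up to $0.8$, equals $0$ from $0.85$ on, and is affine in between. Our deformation is
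\[ f_\eps=f-\eps\chi g. \]
It is Lipschitz on each $\Delta_\sigma$. From here on, Jacobians of $f_\eps$ refer to the Euclidean metric on $\R^n$.

\begin{lemma}[Jacobian estimate]\label{lem:jac}
The following holds for almost every $t\in E_\sigma$.
\begin{enumerate}
\item If $\lambda(t)>0.9$, then $\Jac f_\eps\le\Jac f$.
\item If $\lambda(t)\le0.9$, then $\Jac f_\eps\le e^{3\eps N}$.
\item If $\lambda(t)\le0.9$, then $\Jac f_\eps\le e^{1-\eps N/25}$, unless $\sigma\in\mathcal F$ and $t$ is not typical.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the tangent spaces at $f(t)$ and $o$ by parallel transport. By~\eqref{eq:hess}, $|u_v(f(t))-u_v|\le2r$, so $\|H(t)-H_o(t)\|_\op\le4r$. If $\lambda(t)>0.9$, then $\chi$ vanishes near $t$. This proves~(1).

Let $\lambda(t)\le0.9$. Then $K^{-1}\preceq I+10H$. So $K^{-1}$ differs from a matrix $A$ with $0\preceq A\preceq I$ by at most $10$ in trace norm. By the Jacobi equation, $d\exp_o^{-1}$ differs from parallel transport by at most $Cr^2$ in operator norm. The term $\eps g\otimes d\chi$ has rank one and norm at most $20R$. By~\eqref{eq:df}, $df_\eps$ is therefore the restriction to $T\Delta_\sigma$ of
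\[ AU-\eps\chi\,Dg+Z,\qquad\text{where }\|Z\|_*\le CR\sqrt N\le\eps N/100. \]
Applying $x\le e^{x-1}$ to the singular values gives
\[ \log\Jac f_\eps\le\|AU-\eps\chi\,Dg\|_*+\eps N/100-n. \]
We have $\|AU\|_*\le N$ and $\|Dg\|_*\le2N$. This proves~(2). It also proves~(3) if $\|AU\|_*\le(1-\eta/2)N=(1-4\eps)N$.

Otherwise $\sigma\in\mathcal F$ by~\eqref{eq:polar}, and $\|AU\|_2^2\ge(1-\eta)N$. Hence
\[ \|U-AU\|_2^2\le\|U\|_2^2-\|AU\|_2^2\le\eta N. \]
If $t$ is typical, then $\chi=1$, and Lemma~\ref{lem:Dg} gives $\langle AU,Dg\rangle\ge N/10$. So
\[ \|AU-\eps\,Dg\|_*\le\sqrt N\,\|AU-\eps\,Dg\|_2\le N\sqrt{1-\eps/5+4\eps^2}\le N(1-\eps/20). \qedhere \]
\end{proof}

\subsection{Conclusion of the proof}
Replace each singular simplex of $c_\xi$, with vertices $y_0,\dots,y_n$, by the simplex $(t_i)\mapsto f_\eps(\sum t_i\delta_{y_i})$. This operation is compatible with faces. It is homotopic to the identity: first move along geodesics to the simplex defined by $f$, and then move linearly from $f$ to $f_\eps$. Both homotopies preserve local finiteness, because the first is equivariant and $g$ is bounded. So the new cycle represents $a\cdot[\R^n]$.

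Simplices with a repeated vertex now have images of measure zero. At almost every point of $\R^n$, the local degrees of the other simplices, weighted by their coefficients, add up to $a$. Points of norm less than $(1-\eps R^{-1/2})r$ have preimages only in the sets $E_\sigma$. The triangle inequality in $\Lambda$ and the area formula give
\[ |a|\,(1-\eps R^{-1/2})^n\,\omega_nr^n\le\sum_\sigma|c_\xi(\sigma)|\int_{E_\sigma}\Jac f_\eps. \]
By Lemmas~\ref{lem:typical} and~\ref{lem:jac} and the bounds~\eqref{eq:Y1}--\eqref{eq:Y3}, the right-hand side is at most
\[ m\,w_n\Bigl(e^{1-\eps N/25}+2^{-n}+e^{NR^{-1/3}+3\eps N-\kappa N/2}\Bigr). \]
The constant $\kappa$ does not depend on $R$. For large $R_0$, the bracket is thus at most $3e^{1-\eps N/25}$. Inserting $m=5e^{3R^2}\omega_nr^n|c|_1/\vol(M)$, we obtain
\[ |c|_1\ge e^{\eps N/50}\,|a|\,\frac{\vol(M)}{w_n}\ge e^{n/R^4}\,|a|\,\frac{\vol(M)}{v_n}. \]
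This proves Theorem~\ref{thm:main}.\qed

\section{Integral foliated simplicial volume of rank one manifolds}\label{sec:upper}

For the upper bound we round a partition of unity with exponential clocks, a device familiar from combinatorial optimisation~\cite{BNS}. It produces the finite chains that the definition of $\ifsv M^\alpha$ requires.

\begin{prop}\label{prop:upper}
Let $M$ be an oriented closed connected negatively curved $n$-manifold with volume entropy $h$. Every essentially free action $\alpha$ satisfies
\[ \ifsv M^\alpha\le\sqrt{n!/N}\,\bigl(h^2/n\bigr)^{n/2}\vol(M). \]
\end{prop}
\begin{proof}
Bernoulli shifts maximise $\ifsv M^\alpha$ among free actions~\cite[Corollary~3.4]{FLPS}. So we may take for $X$ the space of independent standard exponential variables $(E_\gamma)_{\gamma\in\Gamma}$.

Fix $h'>h$ and $o\in\wM$. For small $\delta>0$ put
\[ \phi_\gamma=\bigl(e^{-h'd(\cdot,\gamma o)/2}-\delta\bigr)_+,\qquad p_\gamma=\phi_\gamma^2\Big/\sum_{\gamma'}\phi_{\gamma'}^2. \]
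This is an equivariant Lipschitz partition of unity with compact supports. The series $\sum_\gamma e^{-h'd(\cdot,\gamma o)}$ converges uniformly on compact sets. Hence, almost everywhere and uniformly as $\delta\to0$,
\[ \sum_\gamma p_\gamma|\nabla\log p_\gamma|^2\le\frac{4\sum|\nabla\phi_\gamma|^2}{\sum\phi_\gamma^2}\le h'^2+o(1). \]

View $p$ as a map to the full simplex on $\Gamma$. For $\sigma\subset\Gamma$ with $j+1$ elements, consider the dual cell of codimension $j$ on which $t_\gamma/E_\gamma$ is maximal for all $\gamma\in\sigma$. A point is mapped into this cell exactly when there is $\tau>0$ with $E_\gamma=\tau p_\gamma$ for $\gamma\in\sigma$ and $E_\gamma\ge\tau p_\gamma$ for all other $\gamma$. By the area formula, the expected number of such points in a smooth $j$-simplex is the integral over that simplex of
\[ \int_0^\infty\tau^je^{-\tau}\,d\tau\cdot\bigl|\det(p_\gamma,dp_\gamma)_{\gamma\in\sigma}\bigr|=j!\,\bigl|\det(p_\gamma,dp_\gamma)_{\gamma\in\sigma}\bigr|. \]
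Simplices of lower dimension almost surely miss the cell.

Fix a smooth triangulation $\mathcal T$ of $M$, and order $\Gamma$ by the values $E_\gamma$. Intersection numbers with the dual cells define an equivariant chain map
\[ C_*(\widetilde{\mathcal T})\longrightarrow L^1(X,\Z)\otimes_\Z\Z[\Gamma^{*+1}] \]
that extends the inclusion $\Z\to L^1(X,\Z)$. The target is a resolution of $L^1(X,\Z)$, so this map is homotopic to one with constant coefficients. Map $\Z[\Gamma^{*+1}]$ to $C_*(\wM;\Z)$ by straight simplices on the orbit of $o$. The fundamental cycle of $\mathcal T$ then yields a cycle $c_0+\partial b$, where $c_0$ is an integral fundamental cycle and $b$ has integrable coefficients. Truncating these coefficients gives parametrized fundamental cycles whose norms converge to $|c_0+\partial b|_1$. Hence
\[ \ifsv M^\alpha\le\frac1N\int_M\E\bigl|\det(1,\nabla\log p_{\gamma_i})_{0\le i\le n}\bigr|, \]
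where at each point the $\gamma_i$ are independent with law $p$.

The vector $\nabla\log p_{\gamma_i}$ is centred. By the Cauchy--Binet formula, the second moment of the determinant is $N!$ times the determinant of its covariance matrix. This is at most $N!\,((h'^2+o(1))/n)^n$. Now apply Cauchy--Schwarz and let $\delta\to0$ and $h'\to h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
For (1), apply Theorem~\ref{thm:main} with $R=n^{1/9}$, so that $n/R^4>\sqrt n$.

An integral cycle has $|c|_0\le|c|_1$. A cycle violating (2) would thus have size less than $e^{\sqrt n}n^{n/10}\|M\|\le n^{n/9}\|M\|$. This contradicts the theorem for the same $R$.

For (3), use the trivial norm, for which $|c|_0=|c|_1$, and take $R=R_0\ge2$. Either $|c|_0>R_0^n\|M\|$ or the theorem applies. In both cases $|c|_0\ge C^n\|M\|$ with $C=e^{1/R_0^4}$. This also gives the first inequality of (4).

The group $\Gamma$ is residually finite, so it acts freely on its profinite completion, and this action computes $\|M\|_\Z^\infty$~\cite[Theorem~2.6]{FLPS}. We have $v_n\sim e\sqrt n/n!$~\cite{HM}. For $h\le n+2$, Proposition~\ref{prop:upper} and Stirling's formula bound $\|M\|_\Z^\infty$ by a universal constant times $n^{-1/4}e^{n/2}\vol(M)/v_n$. This proves (4).
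\end{proof}

Real, complex and quaternionic hyperbolic spaces of maximal curvature $-1$ have entropy $n-1$, $n$ and $n+2$, and their curvature is at least $-4$. So the same proof applies to all three, with $\vol(M)/v_n$ in place of $\|M\|$.

\section{Homology bounds}\label{sec:tors}

Sauer's estimate counts all faces of a fundamental cycle~\cite[Theorem~3.2]{Sauer}. We use the image of the cap product instead, which is much smaller.

\begin{lemma}\label{lem:tors}
Every oriented closed connected $n$-manifold $M$ satisfies, for $0\le k<n$,
\[ \log|\tors H_k(M;\Z)|\le\log(k+2)\cdot\|M\|_\Z. \]
\end{lemma}
\begin{proof}
Let $c$ be an integral fundamental cycle of minimal norm. The image $D_*$ of the map $\cdot\cap c\colon C^{n-*}(M;\Z)\to C_*(M;\Z)$ is a subcomplex. The Poincar\'e duality isomorphism factors through $H_k(D_*)$. Hence $H_k(M;\Z)$ embeds into
\[ H_k(D_*)\subset C_k(M;\Z)/\partial D_{k+1}. \]

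The group $D_{k+1}$ is spanned by the non-zero chains $b_\tau=1_\tau\cap c$, where $\tau$ is a singular simplex of dimension $n-k-1$. Each simplex of $c$ has one front face of this dimension, so $\sum_\tau|b_\tau|_1\le|c|_1$.

We finish with the estimate of Gabber and Soul\'e~\cite{Soule}. Choose a maximal linearly independent subset of the $\partial b_\tau$. The order of the torsion of $C_k(M;\Z)/\partial D_{k+1}$ is at most the covolume of the lattice spanned by this subset. By Hadamard's inequality, it is at most
\[ \prod_\tau\bigl((k+2)\,|b_\tau|_1\bigr)\le\prod_\tau(k+2)^{|b_\tau|_1}\le(k+2)^{|c|_1}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tors}]
Apply Lemma~\ref{lem:tors} to each $M_i$, and use the identity $\ifsv M^\alpha=\lim_i\|M_i\|_\Z/[\Gamma:\Gamma_i]$ from~\cite[Theorem~2.6]{FLPS}.
\end{proof}

\end{document}
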